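\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Riem}{\mathcal R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\scal}{\mathrm R}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Spaces of complete metrics with positive spectral scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

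\begin{abstract}
Let $M^n$, $n\ge2$, be an open manifold. We study the space of complete metrics on $M$ with $-\gamma\Delta+\scal\ge1$. If $\gamma<4n/(n-1)$, it has the weak homotopy type of the space of complete metrics with $\scal\ge1$. If $\gamma\ge4n/(n-1)$, it is weakly contractible. The same dichotomy holds without a uniform lower bound. This removes the compactness hypothesis from a theorem of Antonelli--Frenck--Hanke, and shows that the critical coefficient changes when one does so.

As a consequence, every complete two-sided stable minimal hypersurface in a manifold of positive scalar curvature admits a complete metric of positive scalar curvature.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Manifolds are smooth and connected, and need not be orientable. An open manifold is noncompact and has no boundary. Spaces of metrics and functions carry the topology of smooth convergence on compact sets. For $\gamma\ge0$ and a metric $g$ on $M^n$ with scalar curvature $\scal_g$, put
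\[
L_g:=-\gamma\Delta_g+\scal_g,\qquad
\lambda_1(L_g):=\inf_{0\not\equiv f\in C_c^\infty(M)}\frac{\int_M(\gamma|\dd f|_g^2+\scal_gf^2)}{\int_Mf^2}.
\]
On a closed manifold, $\lambda_1(L_g)>0$ holds exactly when $L_gu>0$ for some $u>0$. On an open manifold the second condition is weaker, so there are two spaces to consider:
\begin{align*}
\Riem^\gamma(M)&:=\{g\mid g\text{ complete},\ \lambda_1(L_g)\ge1\},\\
\mathcal Z^\gamma(M)&:=\{(g,u)\mid g\text{ complete},\ 0<u\in C^\infty(M),\ L_gu>0\}.
\end{align*}
Thus $\Riem^0(M)$ consists of the complete metrics with $\scal\ge1$; compare \cite{BBMM}. We write $\Riem^+(M)$ for the space of complete metrics of positive scalar curvature (PSC).

Let $\gamma_n:=\frac{4(n-1)}{n-2}$, with $\gamma_2:=\infty$. For closed $M$, Antonelli--Frenck--Hanke \cite[Theorem A]{AFH} proved that $\Riem^0(M)\hookrightarrow\Riem^\gamma(M)$ is a homotopy equivalence if $\gamma\le\gamma_n$, and that $\Riem^\gamma(M)$ is contractible if $\gamma>\gamma_n$. (They require $\lambda_1>0$, which for closed $M$ gives the same homotopy type, by scaling.) Our main result settles the remaining manifolds without boundary. The critical coefficient drops to
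\[
\gamma_{n+1}=\frac{4n}{n-1},
\]
and it now belongs to the contractible range.

\begin{bigthm}\label{main}
Let $M$ be an open manifold of dimension $n\ge2$.
\begin{enumerate}
\item[\rm(1)] If $0<\gamma<\gamma_{n+1}$, then the inclusion $\Riem^0(M)\hookrightarrow\Riem^\gamma(M)$ and the map $\Riem^+(M)\to\mathcal Z^\gamma(M)$, $g\mapsto(g,1)$, are weak homotopy equivalences.
\item[\rm(2)] If $\gamma\ge\gamma_{n+1}$, then $\Riem^\gamma(M)$ and $\mathcal Z^\gamma(M)$ are weakly contractible, and in particular nonempty.
\end{enumerate}
\end{bigthm}

\noindent Nothing is assumed about the topology or the geometry at infinity. Already the statements about existence have consequences.

\begin{bigcor}\label{cor}
Let $M$ be an open manifold of dimension $n\ge2$.
\begin{enumerate}
\item[a)] Let $\gamma<\gamma_{n+1}$. If $M$ has a complete metric with $L_gu>0$ for some $u>0$, then it has a complete PSC metric. If it has a complete metric with $\lambda_1(L_g)>0$, then it has one with $\scal\ge1$.
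\item[b)] If $\gamma\ge\gamma_{n+1}$, then $M$ has a complete metric with $\lambda_1(L_g)\ge1$. For smaller $\gamma$ this fails on $T^{n-1}\times\R$.
\item[c)] If $M$ is immersed as a complete two-sided stable minimal hypersurface in a manifold with $\scal>0$, respectively $\scal\ge1$, then $M$ has a complete metric with $\scal>0$, respectively $\scal\ge1$.
\end{enumerate}
\end{bigcor}

In b) we use that $T^{n-1}\times\R$ has no complete PSC metric \cite{GL}. This example shows that neither range in Theorem~\ref{main} can be enlarged. For c), stability gives a positive solution $u$ of the Jacobi equation \cite[Theorem 1]{FCS}. By the Gauss equation, $u^{-1}(-2\Delta+\scal)u$ is at least the ambient scalar curvature, so a) applies with $\gamma=2$.

We now compare Theorem~\ref{main} with earlier work.

\begin{remark}\leavevmode
\begin{enumerate}
\item[a)] Corollary~\ref{cor} b) is the analogue, for complete metrics on open manifolds, of the conjecture of Gromov \cite[Section 6.1.2, Conjecture 3]{Gro} that is solved in \cite{AFH}. For closed hypersurfaces, c) is due to Schoen--Yau \cite{SY79}.
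\item[b)] The coefficient $\gamma_{n+1}$ is known from obstruction theorems. See Castillon \cite{Cas} for surfaces and Chai--Sun \cite{CS} for $T^n\#X$ with $n\le7$. Liu \cite[Theorems A and D]{Liu} proved that $\lambda_1(L_g)\le0$ on complete area enlargeable manifolds when $\gamma<\gamma_{n+1}$, and gave a metric on $T^{n-1}\times\R$ with $\lambda_1(L_g)>0$ for $\gamma=\gamma_{n+1}$. By Corollary~\ref{cor} a), \emph{every} obstruction to complete PSC or uniformly PSC metrics extends to the whole range $\gamma<\gamma_{n+1}$.
\item[c)] The closest work in method is that of Wang--Zhu \cite{WZ}. They show that if $n\ge3$ and $M$ has a complete PSC metric with $\liminf r^2\scal>\frac{n-1}n$, then it has one with $\scal\ge1$. They use a graph of prescribed mean curvature followed by a conformal change, and the same mechanism underlies our proof of (1). Their theorem is a special case of Corollary~\ref{cor} a); see Remark~\ref{rem:WZ}. Our construction differs in that it is compactly supported, works in families, and needs no quantitative lower bound for the curvature.
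\item[d)] We obtain only weak homotopy equivalences. Our spaces are not open subsets of Fr\'echet spaces, so the theorem of Palais used in \cite{AFH} is not available. We do not treat boundaries or group actions.
\end{enumerate}
\end{remark}

\subsection{Strategy of the proof}
An identity from \cite{AFH} turns a pair $(g,u)$ into a pair $(h,\varphi)$ with $g=e^{2\varphi}h$ and $\scal_h>b|\dd\varphi|^2_h$, where $b$ depends on $\gamma$. For $b\ge0$ the metric $h$ is PSC, which settles the closed case. On an open manifold, $h$ may be incomplete.

To prove (1) we make $h$ complete by lengthening a sequence of compact bands. Given a function $w$, we stretch $h$ by a factor $W$ in the direction of $\nabla w$, and then multiply the result by $W^{-2/(n-1)}$. For $W^2=1+|\dd w|^2$ this is the conformally changed graph metric of Schoen--Yau \cite{SY81}. We let $W$ grow \emph{quadratically} in $|\dd w|$ instead. The curvature inequality survives, and the Lipschitz constant of $w$ in the new metric is now bounded independently of $w$. The curvature is controlled if $w$ solves an equation of mean curvature type. Its right-hand side is modelled on those used for $\mu$-bubbles \cite{Gro,CL}, and a suitable one exists when $b>\frac{n-1}n$, that is, when $\gamma<\gamma_{n+1}$.

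To prove (2) we shrink $M$ onto a subset of small volume, as in the $h$-principle for open manifolds \cite{Phi}. There $\lambda_1$ is large for all metrics of a given compact family. We then restore completeness by a conformal change near the frontier of this subset, which is possible when $b\le\frac{n-1}n$.

\section{Global to local}

For $\gamma>0$ set
\[
b:=\frac{4(n-1)^2}{\gamma}-(n-1)(n-2),\qquad S(h,\varphi):=\scal_h-b|\dd\varphi|_h^2 .
\]
Then $\gamma<\gamma_{n+1}$ if and only if $b>\frac{n-1}n$. We use the formulas
\begin{equation}\label{conf}
\begin{aligned}
e^{2f}\scal_{e^{2f}h}&=\scal_h-2(n-1)\Delta_hf-(n-1)(n-2)|\dd f|_h^2,\\
e^{2f}\Delta_{e^{2f}h}v&=\Delta_hv+(n-2)\langle\dd f,\dd v\rangle_h.
\end{aligned}
\end{equation}
As observed in \cite[Section 3.1]{AFH}, they imply
\[
u^{-1}L_gu=e^{-2\varphi}S(h,\varphi)\qquad\text{for }g=e^{2\varphi}h,\quad u=e^{-2(n-1)\varphi/\gamma}.
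\]
For $\lambda\in\{0,1\}$ we may therefore identify the pairs $(g,u)$ with $g$ complete and $L_gu>\lambda u>0$ (for $\lambda=0$, with $u>0$ and $L_gu>0$) with the points of
\[
\Q_\lambda=\Q_\lambda(M):=\{(h,\varphi)\mid e^{2\varphi}h\text{ complete},\ S(h,\varphi)>\lambda e^{2\varphi}\}.
\]
Let $\Q^0_\lambda\subset\Q_\lambda$ be the subspace where $\varphi=0$.

\begin{theorem}\label{local}
Let $M^n$ be open, $n\ge2$, and $\lambda\in\{0,1\}$.
\begin{enumerate}
\item[\rm(1)] If $b>\frac{n-1}n$, then $\Q^0_\lambda\hookrightarrow\Q_\lambda$ is a weak homotopy equivalence.
\item[\rm(2)] If $b\le\frac{n-1}n$, then $\Q_\lambda$ is weakly contractible.
\end{enumerate}
\end{theorem}

For $\lambda=0$ this is Theorem~\ref{main} for $\mathcal Z^\gamma(M)$. The case $\lambda=1$ gives the statements on $\Riem^\gamma(M)$, as follows. If $u>0$ and $L_gu\ge u$, then $\lambda_1(L_g)\ge1$, as one sees by multiplying by $f^2/u$ and integrating. So $(g,u)\mapsto g$ maps $(\Q_1,\Q_1^0)$ to $(\Riem^\gamma,\Riem^0)$.

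Conversely, let $\xi\mapsto g_\xi$ be a map $(\mathbb D^k,\mathbb S^{k-1})\to(\Riem^\gamma,\Riem^0)$. After a homotopy that rescales the metrics and reparametrizes the disk, $\lambda_1(L_{g_\xi})\ge4$ for all $\xi$, and $\scal_{g_\xi}\ge4$ for $\xi$ near $\mathbb S^{k-1}$. Lemma~\ref{super} gives positive functions $v_\xi$, continuous in $\xi$, with $L_{g_\xi}v_\xi\ge2v_\xi$. Interpolating linearly between $v_\xi$ and $1$ for $\xi$ near $\mathbb S^{k-1}$, we lift the map to $(\Q_1,\Q_1^0)$. In the same way, every map $\mathbb S^{k-1}\to\Riem^\gamma$ lifts to $\Q_1$ after rescaling. Hence Theorem~\ref{local} implies Theorem~\ref{main}.

From now on a \emph{family} depends continuously on a parameter $\xi$ in a compact manifold, possibly with boundary. We usually suppress $\xi$, and all constants are uniform in $\xi$. Norms and operators refer to $h$ unless stated otherwise.

\section{Proof of Theorem \ref{main}(1)}

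Let $b>\frac{n-1}n$. Let $\mathcal C_\lambda\subset\Q_\lambda$ consist of the pairs with $\varphi\ge0$ and $h$ complete. The homotopy $(h,s\varphi)$ deformation retracts $\mathcal C_\lambda$ onto $\Q^0_\lambda$. So it suffices to prove the following.
\begin{quote}
$(*)$ Every map $(\mathbb D^k,\mathbb S^{k-1})\to(\Q_\lambda,\Q_\lambda^0)$ can be deformed into $\mathcal C_\lambda$ by a homotopy that keeps the image of $\mathbb S^{k-1}$ in $\mathcal C_\lambda$.
\end{quote}
We assume $n\ge3$, except in Section~\ref{sec:surf}. The proof rests on two propositions, which are stated next and proved in Sections~\ref{sec:curv} and~\ref{sec:pde}.

\subsection{Stretching a band}
Fix $m$ such that
\begin{equation}\label{mb}
m=\tfrac1n\ \text{ and }\ b>\tfrac{n-1}n,\qquad\text{or}\qquad m=0\ \text{ and }\ b>\tfrac n{n+1}.
\end{equation}
Fix a smooth convex function $\omega_0$ with $\omega_0(y)=1$ for $y\le1$ and $\omega_0(y)=y/2$ for $y\ge3$. For $\eps\in(0,1]$ let $\omega(y):=\omega_0(y)+\eps y$. Then
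\begin{equation}\label{omega}
\omega(0)=1,\qquad\omega'>0,\qquad y\omega'\le\omega,\qquad\omega\ge y/2.
\end{equation}
Given $(h,\varphi)$ and a covector $p$, define
\[
q:=e^{-m\varphi}|p|,\quad W:=\omega(q^2),\quad\sigma:=\sqrt{1-W^{-2}},\quad Y:=\sigma\frac{p^\sharp}{|p|},\quad z:=\dd\varphi(Y).
\]
Since $\sigma/q$ is a smooth positive function of $q^2$, the vector $Y$ is smooth in $p$. Since also $\dd\sigma/\dd q>0$, the operator $w\mapsto\Div Y(\dd w)$ is elliptic.

For a function $w$ we evaluate these quantities at $p=\dd w$ and define the \emph{stretched pair}
\[
\tilde h:=W^{-\frac2{n-1}}\bigl(h+W^2Y^\flat\otimes Y^\flat\bigr),\qquad\tilde\varphi:=\varphi+\tfrac mb\log W\ \ge\varphi .
\]
It agrees with $(h,\varphi)$ where $\dd w=0$. By \eqref{omega} and $n\ge3$,
\begin{equation}\label{lip}
|\dd w|_{\tilde h}=W^{-\frac{n-2}{n-1}}|\dd w|\le W^{-1/2}q\,e^{m\varphi}\le\sqrt2\,e^{m\varphi}.
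\end{equation}
Put $H:=\Div Y$ and $\zeta:=W^{-1}\,\dd(\log W)(Y)$, and write $x_-:=\max(-x,0)$.

\begin{proposition}\label{curv}
There is $\delta=\delta(n,b,m)>0$ such that every smooth $w$ satisfies
\begin{equation}\label{curvineq}
W^{-\frac2{n-1}}S(\tilde h,\tilde\varphi)\ge S(h,\varphi)+\E(w)+\delta(H^2+z^2+\zeta^2),
\end{equation}
where
\[
\E(w):=\delta(H^2+z^2)+2\,\dd H(Y)+2(Hz)_- .
\]
Moreover, with $C$ depending only on $n$, $b$, $\eps$ and an upper bound for $\varphi$,
\begin{equation}\label{lap}
W^{-\frac2{n-1}}\bigl(|\dd w|^2_{\tilde h}+|\Delta_{\tilde h}w|+|\langle\dd w,\dd\tilde\varphi\rangle_{\tilde h}|\bigr)\le C(1+|H|+|z|+|\zeta|).
\end{equation}
\end{proposition}

To define the bands we need exhaustion functions.

\begin{lemma}\label{exh}
For a family of complete metrics $g$ there are compact sets $K_j\subset\Int K_{j+1}$ exhausting $M$, independent of $\xi$, and a family of smooth functions $\rho\ge0$ with $|\dd\rho|_g\le1$ and $\{\rho<j\}\subset K_j\subset\{\rho\le j\}$.
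\end{lemma}

\begin{proof}
Suppose $K_j$ is chosen. For each $\xi$, completeness gives $\rho_j\colon M\to[0,1]$ that vanishes near $K_j$, equals $1$ outside a compact set, and has $|\dd\rho_j|_{g_\xi}<1$. The same function works for nearby $\xi$, so a finite partition of unity in $\xi$ gives a family of such functions. Choose $K_{j+1}$ large, with all supports of $1-\rho_j$ in its interior. Set $\rho:=\sum_{j\ge0}\rho_j$.
\end{proof}

Let $(h,\varphi)$ be a family in $\Q_\lambda$. Apply the lemma to $e^{2\varphi}h$, so that $|\dd\rho|\le e^\varphi$. Fix integers $2\le r<r'$, a height $D>0$, and a family of continuous functions $V\ge0$. A \emph{forcing term with loss $V$} is a family of smooth functions $F(x,t)$ on $\{r<\rho<r'\}\times\R$ with the following properties.
\begin{enumerate}
\item[(i)] $\partial_tF\ge0$.
\item[(ii)] $F\to+\infty$ as $\rho\to r$, and $F\to-\infty$ as $\rho\to r'$, uniformly in $\xi$ and locally uniformly in $t$.
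\item[(iii)] For all $t\in[-1,D+1]$ and all covectors $p$,
\[
\E_F:=\delta(F^2+z^2)+2\,\dd_xF(Y)+2\,\partial_tF\,p(Y)+2(Fz)_-\ge-V.
\]
\end{enumerate}

\begin{proposition}\label{pde}
Given a forcing term with loss $V$ and a number $\eta>0$, there are smooth functions $w_s$ on $M$, continuous in $\xi$ and $s\in[0,1]$, such that:
\begin{enumerate}
\item[\rm(a)] $w_0=0$, and each $w_s$ is constant on $K_{r-2}$ and on $M\setminus K_{r'+2}$;
\item[\rm(b)] $w_1\le0$ on $K_{r-2}$, and $w_1\ge D$ on $M\setminus K_{r'+2}$;
\item[\rm(c)] $\E(w_s)\ge-V-\eta$.
\end{enumerate}
\end{proposition}

Stretching by $w_s$ changes the pair only on the compact \emph{band} $B:=K_{r'+2}\setminus\Int K_{r-2}$. We shall use a sequence of disjoint bands $B_1,B_2,\dots$ going to infinity, with functions $w_{j,s}$. The \emph{stretching homotopy} is, at time $s\in[0,1]$, the pair obtained by stretching on each $B_j$ by $w_{j,\min(1,js)}$. It is continuous, because a compact set meets only finitely many bands. At any time $s>0$, all but finitely many bands are stretched by $w_{j,1}$. Note that a metric is complete if infinitely many bands have width at least $1$.

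\subsection{The case $\lambda=0$}
We construct a homotopy that applies to any family in $\Q_0$, and then use it twice.

\smallskip\noindent\emph{Step 1: spare curvature.} Move $\varphi$ linearly to $\varphi_1:=\sqrt{1+\varphi^2}$. This increases $\varphi$ and does not increase $|\dd\varphi|$, so we stay in $\Q_0$, and $\mathcal C_0$ is preserved. At the end,
\[
S:=S(h,\varphi_1)>b\,|\dd\arsinh\varphi|^2 .
\]
On a divergent curve of finite $h$-length, $\varphi$ is unbounded, and so $\int\sqrt S=\infty$. Since $1+S/4\ge\sqrt S$, the metric $(1+S/4)^2h$ is complete. By Lemma~\ref{exh} there is a family $\Theta\ge0$, tending to infinity uniformly in $\xi$, with $|\dd\Theta|\le1+S/4$. From now on we write $\varphi$ for $\varphi_1$, so that $\varphi\ge1$.

\smallskip\noindent\emph{Step 2: the forcing term.} Let $D=1$ and let $r$ be given. We choose $P$, $\Lambda$, $r'$ and $\eps$, in this order, for
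\[
F:=\Lambda(t+1)+P(\rho)-\Theta-N,\qquad N:=\frac{2e^\varphi}{\delta(r'-\rho)} .
\]
Let $\Theta_0$ be an upper bound for $\Theta$ on $\{\rho\le r+1\}$. Let $P\colon(r,\infty)\to[0,\infty)$ be smooth, zero on $[r+1,\infty)$, and equal to $C_0/(\rho-r)$ near $r$. If $C_0$ is large, there is a constant $\Lambda\ge2$ with
\[
2|\dd(P\circ\rho)|+4\le\delta\max(P-\Theta_0-1,0)^2+2\Lambda .
\]
Let $K$ be a compact set containing $\{\rho\le r+1\}\cup\{\Theta\le3\Lambda\}$ for all $\xi$. Choose $r'$ so large that $\rho<r'$ and $N+|\dd N|\le1$ on $K$. Conditions (i) and (ii) hold. We claim that for $t\in[-1,2]$,
\begin{equation}\label{claim}
\delta F^2+2\,\dd_xF(Y)+2(Fz)_-\ge-2\Lambda\sigma-S/2 .
\end{equation}
On $K$ we have $F\ge P-\Theta_0-1$ wherever $P\ne0$, and
\[
2\,\dd_xF(Y)\ge-\sigma\bigl(2|\dd(P\circ\rho)|+4+S/2\bigr).
\]
This gives \eqref{claim} on $K$. Outside $K$ we have $P=0$ and $F\le-N$. Hence $(Fz)_-\ge Nz$, and
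\[
2\,\dd N(Y)=2Nz+\frac{2N}{r'-\rho}\,\dd\rho(Y)\le2Nz+\delta N^2\le2(Fz)_-+\delta F^2 .
\]
Together with $2\,\dd\Theta(Y)\le2\sigma+S/2$, this proves \eqref{claim}.

Since $\partial_tF=\Lambda$, we get $\E_F\ge2\Lambda\sigma(|p|-1)-S/2$. If $|p|\le1$, then $q\le1$, so $W\le1+\eps$ and $\sigma^2\le2\eps$. Thus $F$ is a forcing term with loss $S/2+2\Lambda\sqrt{2\eps}$. The function $S$ has a positive minimum on the band. So for small $\eps$ and $\eta$, Proposition~\ref{pde} gives functions with $\E(w_s)>-S$, and the stretched pairs have $S(\tilde h,\tilde\varphi)>0$ by \eqref{curvineq}.

\smallskip\noindent\emph{Step 3: completeness.} Choose disjoint bands inductively by Step 2, each with its own $\eps$, and run the stretching homotopy. By \eqref{lip}, a band stretched by $w_{j,1}$ has width at least $1$ in the metric $2e^{2m\varphi}\tilde h$. Hence
\begin{equation}\label{compl}
e^{2m\varphi}\tilde h\ \text{ is complete at all times }s>0 .
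\end{equation}
As $\tilde\varphi\ge\varphi\ge m\varphi\ge0$, the homotopy stays in $\Q_0$.

\smallskip\noindent\emph{Step 4: proof of $(*)$.} First apply Steps 1--3 with $m=1/n$. For $\xi\in\mathbb S^{k-1}$ the function $\varphi$ in \eqref{compl} is constant, so these parameters stay in $\mathcal C_0$. At the end, $e^{2\tilde\varphi/n}\tilde h$ is complete for all $\xi$, so we can move $\tilde\varphi$ linearly to $\tilde\varphi/n$ within $\Q_0$. The new family lies in the smaller space $\Q_0$ defined with $n^2b$ in place of $b$.

Since $n^2b>1$, we may apply Steps 1--3 in this smaller space with $m=0$. Now \eqref{compl} says that $\tilde h$ is complete. So the parameters in $\mathbb S^{k-1}$ stay in $\mathcal C_0$, and the whole family ends there. \hfill$\Box$

\subsection{The case $\lambda=1$}
Shrinking $h$ by a constant factor, we may assume $S(h,\varphi)>2e^{2\varphi}$. Take $m=1/n$ and $\eps=1$. With $\ell:=r'-r$, let
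\[
F:=\frac{2\pi}{\delta\ell}\,e^\varphi\cot\frac{\pi(\rho-r)}{\ell}.
\]
Writing $\cot$ for the last factor, we have
\[
\dd_xF(Y)\ge Fz-\frac{2\pi^2}{\delta\ell^2}e^{2\varphi}(1+\cot^2),\qquad\text{hence}\qquad\E_F\ge-\frac{4\pi^2}{\delta\ell^2}e^{2\varphi}.
\]
For a fixed large $\ell$, this is a forcing term with loss $\frac14e^{2\varphi}$, for every $r$ and \emph{every} height $D$.

Fix disjoint bands $B_j$ of this kind, with outer indices $r'_j$. Fix constants $0\le c_1\le c_2\le\cdots$ with $\varphi+c_j\ge0$ on $K_{r_j'+2}$. Choose heights
\[
D_j\ge1+\sqrt2\,e^{c_{j+1}}\max_{B_j}e^{\varphi/n},
\]
which will be increased below. Proposition~\ref{pde} gives $w_{j,s}$ with $\E(w_{j,s})\ge-\frac12e^{2\varphi}$. Since $m/b<1/(n-1)$, along the stretching homotopy we have
\begin{equation}\label{room}
e^{2\tilde\varphi}\le W^{\frac2{n-1}}e^{2\varphi},\qquad W^{-\frac2{n-1}}S(\tilde h,\tilde\varphi)>\tfrac32e^{2\varphi}+\delta(H^2+z^2+\zeta^2).
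\end{equation}
By \eqref{lip}, a band $B_j$ stretched by $w_{j,1}$ has width at least $1$ in the metric $e^{-2c_{j+1}}\tilde h$. Also $\tilde\varphi\ge-c_{j+1}$ on $B_j$. So both $\tilde h$ and $e^{2\tilde\varphi}\tilde h$ are complete at all times $s>0$. The homotopy therefore stays in $\Q_1$ and preserves $\mathcal C_1$.

Let $(\tilde h,\tilde\varphi)$ be its endpoint. It remains to make $\tilde\varphi$ nonnegative. Fix a smooth $\chi\colon\R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$, and put
\[
c:=c_1+\sum_j(c_{j+1}-c_j)\,\chi(w_{j,1}/D_j).
\]
Then $c$ is locally constant off the bands, $c_j\le c\le c_{j+1}$ on $B_j$, and $\tilde\varphi+c\ge0$. Consider the path
\[
(h_s,\varphi_s):=(e^{-2sc}\tilde h,\ \tilde\varphi+sc),\qquad s\in[0,1].
\]
The metric $e^{2\varphi_s}h_s$ does not depend on $s$, and $h_s$ is complete by the width estimate.

By \eqref{conf}, the difference $e^{-2sc}S(h_s,\varphi_s)-S(\tilde h,\tilde\varphi)$ is a combination of $\Delta_{\tilde h}c$, $|\dd c|_{\tilde h}^2$ and $\langle\dd c,\dd\tilde\varphi\rangle_{\tilde h}$ with bounded coefficients. By \eqref{lap}, its absolute value on $B_j$ is at most
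\[
W^{\frac2{n-1}}\,\frac{C_j}{D_j}\,(1+|H|+|z|+|\zeta|),
\]
where $C_j$ does not depend on $D_j$ or $w_{j,1}$. If $D_j$ was chosen large enough, \eqref{room} gives $e^{-2sc}S(h_s,\varphi_s)>e^{2\tilde\varphi}$. This says that $(h_s,\varphi_s)\in\Q_1$. The path preserves $\mathcal C_1$ and ends in $\mathcal C_1$, which proves $(*)$. \hfill$\Box$

\begin{remark}\label{rem:WZ}
Suppose $h$ satisfies the hypothesis of Wang--Zhu. By \cite[Lemma 2.1]{WZ} there is a proper function $f\ge1$ with $|\dd f|\le1$ and $\scal_h\ge Cf^{-2}$, where $C>\frac{n-1}n$. For $\frac{n-1}n<b<C$ and a large constant $c$, the pair $(h,-\log f-c)$ lies in $\Q_1$. So $\Q^0_1\ne\varnothing$, which is their theorem.
\end{remark}

\subsection{Surfaces}\label{sec:surf}
Let $n=2$, $b>\frac12$ and $(h,\varphi)\in\Q_\lambda$. Take a limit of shortest $h$-geodesics from a point to the boundaries of an exhaustion. It is a divergent minimizing geodesic, parametrized by arclength $t\in[0,\ell)$, and $\ell<\infty$ if $h$ is incomplete. The second variation formula gives
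\[
\int_0^\ell\bigl(b\varphi_t^2+\lambda e^{2\varphi}\bigr)f^2\,\dd t\le2\int_0^\ell f_t^2\,\dd t\qquad\text{for }f\in C_c^\infty(0,\ell).
\]

If $\lambda=1$, substitute $\dd s=e^\varphi\dd t$ and $f=e^{-\varphi/2}\chi$. Then $s$ ranges over $(0,\infty)$, and
\[
\int(b\varphi_s^2+1)\chi^2\,\dd s\le2\int(\chi_s-\tfrac12\varphi_s\chi)^2\,\dd s.
\]
Since $b>\frac12$, this implies $\int\chi^2\le C\int\chi_s^2$ for all $\chi\in C_c^\infty(0,\infty)$, which is false. So $\Q_1=\varnothing$.

If $\lambda=0$ and $\ell<\infty$, substitute $t=\ell(1-e^{-s})$ and $f=e^{-s/2}\chi$. We get $b\int\varphi_s^2\chi^2\le\int(2\chi_s^2+\frac12\chi^2)$, and so $\int_1^T\varphi_s^2\le\frac T{2b}+C$. Hence $\varphi\le\theta s+C$ for some $\theta<1$, and $\int e^\varphi\,\dd t<\infty$. This contradicts the completeness of $e^{2\varphi}h$. Thus $h$ is complete for every pair in $\Q_0$, and moving $\varphi$ linearly to $\sqrt{1+\varphi^2}$ proves $(*)$. \hfill$\Box$

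\subsection{The curvature of the stretched pair}\label{sec:curv}

\begin{proof}[Proof of Proposition~\ref{curv}]
Both inequalities are trivial in the interior of $\{\dd w=0\}$. By continuity we may therefore assume $\dd w\ne0$.

Let $\mathbf n:=\nabla w/|\dd w|$, and let a prime denote the derivative along $\mathbf n$. Denote by $\mathrm{II}$, $H_0$, $\scal_\Sigma$, $\nabla_\Sigma$, $\Delta_\Sigma$ the second fundamental form, mean curvature, scalar curvature, gradient and Laplacian of the level sets of $w$. With the lapse $f:=1/|\dd w|$, the Riccati and Gauss equations give
\begin{equation}\label{riccati}
\begin{aligned}
H_0'&=-f^{-1}\Delta_\Sigma f-|\mathrm{II}|^2-\mathrm{Ric}(\mathbf n,\mathbf n),\\
\scal_h&=\scal_\Sigma-2f^{-1}\Delta_\Sigma f-2H_0'-H_0^2-|\mathrm{II}|^2 .
\end{aligned}
\end{equation}
Put $\nu:=1/W$, $\psi:=\log W$, $l:=\nabla_\Sigma\psi$ and $e:=\nabla_\Sigma\log|\dd w|$. The metric $\bar h:=h+W^2Y^\flat\otimes Y^\flat$ induces the same metrics on the level sets as $h$, and has lapse $Wf$. Hence
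\begin{align*}
\scal_{\bar h}-\scal_h&=4\langle e,l\rangle-2\Delta_\Sigma\psi-2|l|^2+2H_0'-2\nu(\nu H_0)'+\sigma^2(H_0^2+|\mathrm{II}|^2),\\
\nu^{-1}\Delta_{\bar h}\nu&=(\nu\nu')'+\nu\nu'H_0-\Delta_\Sigma\psi+\langle e,l\rangle .
\end{align*}
Using $\nu\nu'=-\sigma\sigma'$ and $H=\sigma'+\sigma H_0$, we obtain
\[
\scal_{\bar h}-2\nu^{-1}\Delta_{\bar h}\nu=\scal_h+2\sigma H'+H^2+\sigma'^2+\sigma^2|\mathrm{II}|^2+2\langle e,l\rangle-2|l|^2 .
\]
Since $\tilde h=\nu^{2/(n-1)}\bar h$, formula \eqref{conf} gives
\[
W^{-\frac2{n-1}}\scal_{\tilde h}=\scal_{\bar h}-2\nu^{-1}\Delta_{\bar h}\nu+\tfrac n{n-1}\bigl(\nu^2\psi'^2+|l|^2\bigr).
\]
Finally, since $\nu^2\psi'=\sigma\sigma'$ and $z=\sigma\varphi'$,
\[
b|\dd\varphi|^2-b|\dd\tilde\varphi|_{\bar h}^2=bz^2-2m\sigma'z-2m\langle l,\nabla_\Sigma\varphi\rangle-\tfrac{m^2}b\bigl(\nu^2\psi'^2+|l|^2\bigr).
\]
We add these identities and use $e-m\nabla_\Sigma\varphi=\nabla_\Sigma\log q$ and $\sigma^2|\mathrm{II}|^2\ge(H-\sigma')^2/(n-1)$. The result is
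\begin{align*}
W^{-\frac2{n-1}}S(\tilde h,\tilde\varphi)-S(h,\varphi)\ge{}&2\,\dd H(Y)+\mathcal N+\Bigl(\tfrac n{n-1}-\tfrac{m^2}b\Bigr)\nu^2\psi'^2\\
&+2\langle l,\nabla_\Sigma\log q\rangle-\Bigl(\tfrac{n-2}{n-1}+\tfrac{m^2}b\Bigr)|l|^2,
\end{align*}
where
\[
\mathcal N:=\frac{nH^2-2H\sigma'+n\sigma'^2}{n-1}-2m\sigma'z+bz^2 .
\]

By \eqref{omega}, $l=\kappa\nabla_\Sigma\log q$ with $0<\kappa\le2$, so $2\langle l,\nabla_\Sigma\log q\rangle\ge|l|^2$. As $m^2/b\le1/(n-1)$, the second line is nonnegative, and the $\psi'^2$ term is at least $\zeta^2=\sigma^2\nu^2\psi'^2$.

For $\theta\in\{0,1\}$, the minimum of $\mathcal N+2\theta Hz$ over $(H,\sigma')$ is
\[
\Bigl(b-\frac{n\theta^2-2m\theta+nm^2}{n+1}\Bigr)z^2 .
\]
The fraction is at most $\frac{n-1}n$ if $m=\frac1n$, and at most $\frac n{n+1}$ if $m=0$. By \eqref{mb}, both quadratic forms $\mathcal N+2\theta Hz$ are positive definite. So $\mathcal N\ge2\delta(H^2+z^2)+2(Hz)_-$ for some $\delta\in(0,1]$. This proves \eqref{curvineq}.

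For \eqref{lap}, write $\nu|\dd w|=e^{m\varphi}\sigma\Xi$ with $\Xi:=q/\sqrt{W^2-1}$. Viewed as a function of $\psi\in[0,\infty)$, $\Xi$ is smooth, and it is a constant multiple of $(\sinh\psi)^{-1/2}$ for large $\psi$. So $\Xi$ and its derivative $\dot\Xi$ are bounded. We have $\Delta_{\bar h}w=\nu(\nu w')'+\nu^2H_0w'$. With \eqref{conf}, the three quantities in \eqref{lap}, multiplied by $W^{-2/(n-1)}$, are therefore, up to sign,
\[
e^{2m\varphi}\sigma^2\Xi^2,\qquad e^{m\varphi}\Bigl(\nu\Xi(H+mz)+\bigl(\dot\Xi-\tfrac{n-2}{n-1}\Xi\bigr)\zeta\Bigr),\qquad e^{m\varphi}\Xi\bigl(\nu z+\tfrac mb\zeta\bigr).\qedhere
\]
\end{proof}

\subsection{A penalized equation of mean curvature type}\label{sec:pde}

\begin{proof}[Proof of Proposition~\ref{pde}]
Embed a neighborhood of $K_{r'+3}$ in a closed manifold $X$, for instance a double. Extend the families $h$ and $\varphi$ from $K_{r'+3}$ to $X$. We shall choose a large constant $A>2$, then a small $\eps_0\le1/(D+1)$, and then a small $\tau>0$.

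\smallskip\noindent\emph{Step 1: the equation.} Let $\mu\colon[0,\infty)\to(0,\infty)$ be smooth, with $0\le\mu'\le1$, $\mu=1/A$ near $0$, and $\mu(v)=v$ for large $v$. Let $T$ be the odd function with $T(y)=1/\mu(1/y)$ for $y>0$. It is smooth, it equals $A$ for large $y$, and
\[
0\le T'\le(T/y)^2\le T/y\le1 .
\]
So $F_A:=T\circ F$ satisfies $\E_{F_A}\ge T'(F)\,\E_F\ge-V$. By (ii), $F_A$ extends smoothly to $X\times\R$, with $F_A=A$ on $\Omega_-:=\Int K_r$ and $F_A=-A$ on $\Omega_+:=X\setminus K_{r'}$. The extension also satisfies (i) and (iii). On $X$ we solve
\begin{equation}\label{eq}
\Div Y(\dd w)=G(x,w):=sF_A(x,w)+\beta(w)+\eps_0w,\qquad\beta(t):=e^{(t-a)/\tau}-e^{-t/\tau}.
\end{equation}
Here $(s,a)$ runs along the polygonal path from $(0,0)$ through $(1,0)$ to $(1,D)$. Thus $a=0$ or $s=1$ at all times.

\smallskip\noindent\emph{Step 2: existence.} Evaluating \eqref{eq} at the extrema of $w$ shows that $|\beta(w)+\eps_0w|\le A$ on $X$. So for small $\tau$,
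\[
-1\le w\le D+1,\qquad|G(x,w)|\le2A .
\]
For the gradient bound we use the metric $h_1:=e^{2m\varphi}h$, in which $q=|\dd w|_{h_1}$. In the notation of Section~\ref{sec:curv}, applied to $h_1$, the equation reads
\[
\sigma'+\sigma H_0=(n-1)m\,\dd\varphi(\sigma\mathbf n)+e^{-m\varphi}G(x,w).
\]
Differentiate along $\mathbf n$ at a positive maximum of $q$. There $\sigma'=0$, $\sigma''\le0$, and $\nabla_{\mathbf n}\mathbf n=\nabla_\Sigma\log q=0$. The lapse $1/q$ has a minimum, so $H_0'\le C$ by \eqref{riccati}. Since $\partial_tG\ge\eps_0$, we get $\eps_0q\le C$, with $C$ independent of $\tau$.

Thus \eqref{eq} is uniformly elliptic with bounded right-hand side. By the interior H\"older estimate for the gradient \cite[Theorem 13.1]{GT}, $w$ is bounded in some $C^{1,\alpha}$, uniformly in $\tau$. For fixed $\tau$, Schauder theory bounds all derivatives. As $\partial_tG>0$, solutions are unique and the linearized operator is invertible. At $(s,a)=(0,0)$ the solution is $w=0$. The continuity method now gives a smooth solution along the whole path. By uniqueness and the estimates, it depends continuously on $(\xi,s,a)$.

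\smallskip\noindent\emph{Step 3: the solution is almost constant on $\Omega_\pm$.} On $\Omega_\pm$, the function $G$ depends only on $t$ and has a unique zero $t_\pm\in[-1,D+1]$. If $s=1$, then $G(0)\ge A-1$ on $\Omega_-$ and $G(a)\le2-A$ on $\Omega_+$. In that case $t_-<0$ and $t_+>a$. Moreover $\beta'\ge1/\tau$ outside the interval $(0,a)$. For both parts of the path it follows that
\begin{equation}\label{steep}
|G(t)|\ge\min\bigl(A-2,\ |t-t_\pm|/\tau\bigr)\qquad\text{on }\Omega_\pm .
\end{equation}

Let $\chi\colon X\to[0,1]$ be smooth and equal to $1$ outside a compact set $Z\subset\Omega_\pm$. Put $\mu_Z:=\max_Z|w-t_\pm|\le D+2$. Suppose that $w-t_\pm-\mu_Z\chi$ has a positive maximum on $Z$. This maximum is interior, and ellipticity gives there
\[
0<G(w)\le\Div Y(\mu_Z\,\dd\chi)\le C_\chi\mu_Z .
\]
The constant $C_\chi$ does not depend on $A$, $\eps_0$ or $\tau$. We argue in the same way with $t_\pm-w$. By \eqref{steep},
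\begin{equation}\label{decay}
C_\chi\mu_Z<A-2\quad\Longrightarrow\quad|w-t_\pm|\le\tau C_\chi\mu_Z\ \text{ on }\{\chi=0\}.
\end{equation}

Let $Z_-:=K_{r-1}$ and $Z_+:=X\setminus\Int K_{r'+1}$. Fix functions $\chi$ that vanish near $Z_\pm$, and choose $A>C_\chi(D+2)+2$ for both of them. Then $w-t_\pm=O(\tau)$ on a fixed neighborhood of $Z_\pm$. For cutoff functions inside this neighborhood, the hypothesis in \eqref{decay} holds once $\tau$ is small. Iterating, $v:=w-t_\pm$ is $O(\tau^j)$ for every $j$ on a smaller neighborhood. By interpolation with the $C^{1,\alpha}$ bound, the same holds in $C^1$.

Since $Y(0)=0$, the equation there has the form
\[
a^{ij}(x,\dd v)\partial_{ij}v+b^i(x,\dd v)\partial_iv=C_1(e^{v/\tau}-1)-C_2(e^{-v/\tau}-1)+\eps_0v .
\]
The coefficients are smooth. The positive constants $C_1,C_2$ are bounded, because $C_1C_2\le1$ and $|C_1-C_2|\le A+1$. Repeated use of the interior Schauder estimates shows that $v$ is $O(\tau^j)$ in $C^3(Z_\pm)$ for every $j$.

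\smallskip\noindent\emph{Step 4: the inequality.} In this step, $C$, $p_0$ and $c_0$ are independent of $\eps_0$ and $\tau$. Since $H=G(x,w)$,
\[
\dd H(Y)=s\,\dd_xF_A(Y)+(s\,\partial_tF_A+\beta'+\eps_0)\,\dd w(Y).
\]
Therefore $\E(w)\ge-C\sigma+2\beta'\,\dd w(Y)$. So there is $p_0>0$ with $\E(w)\ge-\eta$ wherever $|\dd w|\le p_0$. Elsewhere, $\dd w(Y)\ge c_0>0$, and we distinguish two cases.

If $a=0$, then $\beta'\ge2/\tau$, and $\E(w)\ge0$ for small $\tau$. If $s=1$, then $H$, $F_A$ and $z$ are bounded and $H-F_A=\beta+\eps_0w$. Hence
\[
\E(w)\ge\E_{F_A}-C\bigl(|\beta|+\eps_0(D+1)\bigr)+2c_0\beta'.
\]
As $\beta'\ge|\beta|/\tau$, this is at least $-V-\eta$ if $\eps_0$ and then $\tau$ are small.

Finally, fix a cutoff function $\chi_0$ on $M$ that vanishes on $K_{r-2}$ and outside $K_{r'+2}$, and equals $1$ near $K_{r'+1}\setminus\Int K_{r-1}$. Replace $w$ by $t_\pm+\chi_0(w-t_\pm)$ on $K_{r-1}$ and outside $K_{r'+1}$, respectively. By Step 3, the new function has $\E\ge-\eta$ in these regions if $\tau$ is small. Parametrizing the path by $[0,1]$ gives the required functions.
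\end{proof}

\section{Proof of Theorem \ref{main}(2)}

Let $n\ge2$ and $b\le\frac{n-1}n$. We use two propositions, proved below.

\begin{proposition}\label{thin}
For any family of metrics $g$ on $M$ there is a smooth function $E\ge0$, independent of $\xi$ and without critical points in $\{E>0\}$, with the following properties.
\begin{enumerate}
\item[\rm(a)] There are diffeomorphisms $\iota_r\colon M\to\{rE<1\}$, continuous in $r\in[0,1]$, with $\iota_0=\mathrm{id}$.
\item[\rm(b)] On the open set $\{E<2\}$, we have $\lambda_1(L_g)\ge4$ for all $\xi$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{funnel}
Let $(h,\varphi,f)$ be a family on $M$ such that $e^{2\varphi}h$ is complete, $0$ is a regular value of $f$, and $S(h,\varphi)>\lambda e^{2\varphi}$ on $\{f>0\}$. Then there are pairs $(\hat h,\hat\varphi)\in\Q_\lambda(\{f>0\})$, continuous in $\xi$, that agree with $(h,\varphi)$ on $\{f\ge1\}$.
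\end{proposition}

Let $(g_\xi,u_\xi)$, $\xi\in\mathbb S^{k-1}$, be a family in $\Q_\lambda$, where $\mathbb S^{-1}=\varnothing$. We have to extend it over a disk. First extend $g_\xi$ to a family of complete metrics over $\mathbb D^k$, by taking convex combinations with a fixed complete metric. Let $E$ be given by Proposition~\ref{thin}.

The set $\{E<2\}$ is connected by (a). So Lemma~\ref{super} gives a family $v_\xi>0$, $\xi\in\mathbb D^k$, with $L_{g_\xi}v_\xi\ge2v_\xi$ on this set. Using a cutoff function of $E$, extend $v_\xi$ from $\{E\le1\}$ to a positive function on $M$. On the disk $\mathbb D^k\cup(\mathbb S^{k-1}\times[0,2])$ define triples $(g,u,f)$ by
\[
\begin{cases}
(g_\xi,\ v_\xi,\ 1-E)&\text{on }\mathbb D^k,\\
(g_\xi,\ (1-s)v_\xi+su_\xi,\ 1-E)&\text{on }\mathbb S^{k-1}\times[0,1],\\
(g_\xi,\ u_\xi,\ 1-(2-s)E)&\text{on }\mathbb S^{k-1}\times[1,2].
\end{cases}
\]
By linearity, $L_gu>\lambda u$ on $\{f>0\}$ throughout. Apply Proposition~\ref{funnel}, and pull back by $\iota_r$, where $f=1-rE$. We obtain a map from the disk to $\Q_\lambda(M)$. On the boundary $s=2$ we have $f=1$ and $r=0$, so there it is the given family. This proves Theorem~\ref{local}(2). \hfill$\Box$

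\subsection{Thin copies of $M$}

\begin{proof}[Proof of Proposition~\ref{thin}]
Choose a locally finite cover by relatively compact coordinate balls $U_i$, and functions $\chi_i\in C_c^\infty(U_i)$ with $\sum\chi_i^2=1$. For compactly supported $f$,
\[
\int\gamma|\dd f|_g^2+\scal_gf^2=\sum_i\int\gamma|\dd(\chi_if)|_g^2+\Bigl(\scal_g-\gamma\sum_j|\dd\chi_j|_g^2\Bigr)\chi_i^2f^2 .
\]
By the Faber--Krahn inequality, the $i$-th summand is at least $4\int\chi_i^2f^2$ if $U_i\cap\{f\ne0\}$ has small enough volume. So (b) holds if $\{E<2\}$ has sufficiently small volume in each simplex of a fixed smooth triangulation.

Every open manifold has a proper Morse function $\mu\ge0$ without local maxima \cite[Lemma 1.1]{Phi}. Consider its upward gradient flow, rescaled to be complete. The points whose forward orbit converges to a critical point lie in countably many submanifolds of dimension less than $n$. Along all other forward orbits, $\mu\to\infty$.

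Choose a point $z_i$ of the second kind in the interior of each $n$-simplex, with no two on the same orbit. The forward orbits of the $z_i$ are disjoint, properly embedded rays. They form a locally finite family, since $\mu(z_i)\to\infty$. Thicken them to a locally finite family of disjoint closed tubes $\mathbb D^{n-1}\times[-1,\infty)$, with $z_i=(0,0)$.

Define $E_0(y,t):=\chi(y)\psi(t)$ on the tubes, and $E_0:=0$ elsewhere. Here $\chi\ge0$ is supported in the interior of $\mathbb D^{n-1}$, and $\chi(0)=1$. The function $\psi$ vanishes for $t\le-\frac12$, has $\psi'>0$ for $t>-\frac12$, satisfies $\psi(0)=3$, and tends to infinity. Fix a diffeomorphism $\beta\colon[0,\infty)\to[0,1)$ that is the identity on $[0,\frac12]$. Let $\iota_r$ be the identity where $rE_0\le\frac12$. Elsewhere, let it change only the coordinate $t$, in such a way that $rE_0\circ\iota_r=\beta(rE_0)$. Then $E_0$ satisfies (a) and has no critical points in $\{E_0>0\}$.

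Finally, $E_0>2$ on a small ball about each $z_i$. Let $\Psi$ be a diffeomorphism of $M$, supported in the interiors of the $n$-simplices, that expands each of these balls until its complement in the simplex has the required small volume. Take $E:=E_0\circ\Psi^{-1}$, and conjugate $\iota_r$ by $\Psi$.
\end{proof}

\subsection{Restoring completeness}

\begin{proof}[Proof of Proposition~\ref{funnel}]
Fix a smooth concave function $y\colon[0,\infty)\to[0,1]$ with $y(x)=2x$ near $0$, with $y(x)=1-e^{-1/(1-x)}$ for $x<1$ close to $1$, and with $y=1$ on $[1,\infty)$. For $x>0$ put
\[
l:=-\log y,\qquad\alpha:=-\frac l{n-1},\qquad\theta:=l-\tfrac12\log(1+l).
\]
Then $\alpha=\theta=0$ for $x\ge1$. Also $\theta\ge0$ and $\int_0^1e^\theta\,\dd x=\infty$.

With $v:=y'/y\ge0$ we have $\alpha'-\theta'=\frac n{n-1}v-\frac v{2(1+l)}$. Using $(a_1-a_2)^2\le a_1^2-a_1a_2$ for $0\le a_2\le a_1$, we find
\[
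I:=-2(n-1)\alpha''-(n-1)(n-2)\alpha'^2-\tfrac{n-1}n(\alpha'-\theta')^2\ \ge\ -\frac{2y''}y+\frac{v^2}{2(1+l)} .
\]
Let $J:=|\alpha'|+|\theta'|+e^{2\theta}-1$. Near $x=0$ we have $J\le Cx^{-2}(1+l)^{-1}$. Near $x=1$ we have $J\le C(y'+1-y)\le-C'y''$. In between, $I>0$. Hence $I\ge cJ$ on $(0,\infty)$ for some $c>0$.

For a smooth function $\eps\colon M\to(0,1]$, independent of $\xi$, let $x:=f/\eps$ and
\[
\hat h:=e^{2\alpha(x)}h,\qquad\hat\varphi:=\varphi+\theta(x)-\alpha(x).
\]
This agrees with $(h,\varphi)$ on $\{f\ge\eps\}$. By \eqref{conf} and $b\le\frac{n-1}n$,
\[
e^{2\alpha}\bigl(S(\hat h,\hat\varphi)-\lambda e^{2\hat\varphi}\bigr)\ge S(h,\varphi)-\lambda e^{2\varphi}+I|\dd x|^2-CJ\bigl(|\Delta x|+|\dd\varphi||\dd x|+e^{2\varphi}\bigr),
\]
where $C=C(n,b)$. So it suffices to arrange that
\begin{equation}\label{small}
C\bigl(|\Delta x|+|\dd\varphi||\dd x|+e^{2\varphi}\bigr)\le c\,|\dd x|^2\qquad\text{on }\{0<f<\eps\}.
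\end{equation}
On this set $0<x<1$, and
\[
\eps\,\dd x=\dd f-x\,\dd\eps,\qquad\eps^2\Delta x=\eps(\Delta f-x\Delta\eps)-2\langle\eps\,\dd x,\dd\eps\rangle .
\]
On each compact subset of $M$, $|\dd f|$ is bounded below where $|f|$ is small, uniformly in $\xi$. So \eqref{small} holds on that subset if $\eps$ is $C^2$-small there. We achieve this on all of $M$ by taking $\eps=\sum\eps_i\chi_i$, with a locally finite, compactly supported partition of unity $\chi_i$ and small constants $\eps_i>0$.

It remains to see that $e^{2\hat\varphi}\hat h=e^{2\theta}g$ is complete on $\{f>0\}$, where $g=e^{2\varphi}h$. A divergent curve of infinite $g$-length has infinite length, since $\theta\ge0$. A divergent curve of finite $g$-length converges to a point of $\{f=0\}$, because $g$ is complete on $M$. Near that point $|\dd x|_g$ is bounded, so the curve has infinite length because $\int_0^1e^\theta\,\dd x=\infty$.
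\end{proof}

\appendix
\section{Supersolutions depending on parameters}

The following is a standard argument, which we include because the metrics converge only on compact sets.

\begin{lemma}\label{super}
Let $\gamma>0$ and let $U\subset M$ be open and connected. Let $g$ be a family of complete metrics on $M$ with $\lambda_1(L_g)\ge4$ on $U$. Then there is a family of positive functions $v\in C^\infty(U)$ with $L_gv\ge2v$.
\end{lemma}

\begin{proof}
Fix $0\le f\in C_c^\infty(U)$, $f\not\equiv0$. We claim that for each $\xi$ there is exactly one solution $v\in L^2(U,g)$ of $(L_g-2)v=f$ such that $\chi v\in H_0^1(U)$ for all $\chi\in C_c^\infty(M)$. Any such solution satisfies
\begin{equation}\label{cacc}
2\int\chi^2v^2\le\int\gamma|\dd(\chi v)|_g^2+(\scal_g-2)\chi^2v^2=\int\chi^2vf+\gamma\int|\dd\chi|_g^2v^2 .
\end{equation}
By completeness we may let $\chi\to1$ with $\sup|\dd\chi|_g\to0$. This gives $\|v\|_{L^2}\le\frac12\|f\|_{L^2}$. Applied to the difference of two solutions, the same argument gives uniqueness.

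For existence, solve the Dirichlet problems on a smooth exhaustion of $U$. The solutions are nonnegative and satisfy \eqref{cacc} and the $L^2$ bound. So a subsequence converges to a solution $v\ge0$, and $v>0$ by the strong maximum principle.

Finally let $\xi_i\to\xi$. By the same bounds and elliptic estimates, a subsequence of $v_{\xi_i}$ converges in $C^\infty_{\mathrm{loc}}(U)$, and after multiplication by any $\chi$ it converges weakly in $H_0^1(U)$. The limit lies in $L^2(U,g_\xi)$ by Fatou's lemma, so it equals $v_\xi$. Hence $v$ is continuous in $\xi$.
\end{proof}

\end{document}
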